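\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\res}{\upharpoonright}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\claimend}{\renewcommand{\qedsymbol}{$\triangle$}}

\title{$G_\delta$ covers of compact spaces of small character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every infinite cardinal $\kappa$ below the first Ramsey cardinal we construct, in ZFC, a compact space of character at most $\kappa$ whose $G_\delta$ topology has weak Lindel\"of number $2^\kappa$, the largest value possible. This strengthens the solution by Spadaro and Szeptycki of a problem of Arhangel'skii and shows that Pytkeev's bound is sharp. Under GCH the result holds for every $\kappa$ below the first measurable cardinal, and so does its analogue for cellularity. Assuming the consistency of a supercompact cardinal, we show that ZFC alone does not give the character result on this whole range. For $\kappa\leq\cc$ the example can be the countable power of a compact linearly ordered space, and the resulting value $2^\cc$ is consistently the largest for such spaces.
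\end{abstract}

\maketitle

\section{Introduction}

Arhangel'skii \cite{A} proved that $|X|\leq 2^{\chi(X)}$ for every compact space $X$. Let $X_\delta$ denote $X$ with the topology generated by its $G_\delta$ sets. If $X$ is first countable then $X_\delta$ is discrete, so in this case his theorem can be read as a statement about $G_\delta$ covers. He asked whether that statement holds without first countability. Here $wL(Y)$, the weak Lindel\"of number, is the least infinite $\kappa$ such that each open cover of $Y$ has a subfamily of size at most $\kappa$ whose union is dense.

\begin{question}\label{QA}
Does every compact space $X$ satisfy $wL(X_\delta)\leq\cc$?
\end{question}

The answer is positive for linearly ordered compacta (Fleischman and Williams \cite{FW}), for ccc compacta (Juh\'asz \cite{J}) and for countably tight compacta (Pytkeev \cite{P}). The last two results are the countable cases of the following inequalities, valid for every compact $X$ (for the second see also \cite{CPR}):
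\begin{gather}
wL(X_\delta)\leq c(X_\delta)\leq 2^{c(X)},\label{juh}\\
wL(X_\delta)\leq L(X_\delta)\leq 2^{t(X)}\leq 2^{\chi(X)}.\label{pyt}
\end{gather}

In general the answer is negative. Spadaro and Szeptycki \cite{SS} constructed a compact space with $wL(X_\delta)=\cc^+$. Usuba \cite{U} then proved that the supremum of the values $wL(X_\delta)$, for $X$ compact, is the least $\omega_1$-strongly compact cardinal, and that the values are unbounded if there is no such cardinal.

These results do not say how close to the positive cases a counterexample can be, or whether the exponentials in \eqref{juh} and \eqref{pyt} are needed. The space of \cite{SS} has tightness and cellularity $\cc^+$. Usuba's examples are Alexandroff duplicates of spaces of fine ultrafilters, and come with no comparable control of these invariants. Fleissner \cite{F} showed that $c(X_\delta)\leq c(X)^{\aleph_0}$ is not provable for compact $X$, but his linearly ordered example has $wL(X_\delta)\leq\cc$ by \cite{FW}. We know of no earlier compact space for which $wL(X_\delta)$ exceeds $t(X)^{\aleph_0}$ or $c(X)^{\aleph_0}$. So we ask:

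\begin{question}\label{QB}
For which $\kappa$ is there a compact space $X$ with $\chi(X)\leq\kappa$, or with $c(X)\leq\kappa$, such that $wL(X_\delta)=2^\kappa$?
\end{question}

In Section 2 we construct such a space of character at most $\kappa$ for every $\kappa$ below the first Ramsey cardinal, and under GCH for every $\kappa$ below the first measurable (Theorem \ref{main}). For $\kappa\leq\cc$ the countable power of a linearly ordered compactum will do. In particular, ZFC gives a compact space with $\chi(X)\leq\cc$ and $wL(X_\delta)=2^\cc$, and Question \ref{QA} has a positive answer for compacta of tightness at most $\kappa$ exactly when $2^\kappa=\cc$.

In Section 3 we prove that, under GCH, the bound \eqref{juh} on $wL(X_\delta)$ is also attained for every $\kappa$ below the first measurable.

In Section 4 we show that the results of Section 2 have natural limits. Relative to large cardinals, the hypothesis on cardinal arithmetic in Theorem \ref{main} cannot be dropped, and ZFC cannot produce a value above $2^\cc$ from countable products of linearly ordered compacta.

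Throughout, spaces are Hausdorff. We use \cite{Ju} for cardinal functions and \cite{K} for large cardinals. A poset is $\kappa$-closed if its decreasing sequences of length less than $\kappa$ have lower bounds. A filter \emph{decides} a set if it contains the set or its complement. We often use Ulam's theorem: if no cardinal $\mu\leq\kappa$ is measurable, then each non-principal ultrafilter on a set of size $\kappa$ has a countable subfamily with empty intersection. If $s$ and $t$ are sequences, neither extending the other, then $\Delta(s,t)$ is the least $\xi$ with $s(\xi)\neq t(\xi)$.

\section{Counterexamples of small character}

Suppose that $D$ is a set of $G_\delta$ points of $X$ which is closed in $X_\delta$. Then $wL(X_\delta)\geq|D|$. Indeed, cover $X$ by the singletons of $D$ and the $G_\delta$ sets missing $D$. A subfamily whose union is dense in $X_\delta$ must contain all the singletons. Both examples of this section are of this kind.

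For an infinite cardinal $\nu$ and $t\in{}^{\leq\nu}2$, let $[t]=\{s\in{}^\nu2:t\subseteq s\}$.

\begin{lemma}\label{path}
Let $x$ be a non-principal ultrafilter on an algebra of subsets of ${}^\nu2$ containing all the sets $[t]$. There is $p\in{}^{\leq\nu}2$ of limit length $\gamma$ such that $[p]\notin x$ and $[p\res\xi]\in x$ for all $\xi<\gamma$.
\end{lemma}

\begin{proof}
The sequences $t$ with $[t]\in x$ form a non-empty chain closed under initial segments. Let $p$ be its union. If $[p]\in x$, then either $p\in{}^\nu2$ and $x$ is principal, or one of $p^\frown0$, $p^\frown1$ is in the chain. Both are impossible. So $p$ is not in the chain, and therefore has limit length.
\end{proof}

We start with a concrete example, which also shows that the theorem of Fleischman and Williams does not extend to countable products.

\begin{theorem}\label{lots}
Let $\omega\leq\nu\leq\cc$ and let $L={}^\nu2\times\{0,1,2\}$, ordered lexicographically. Then $X=L^\omega$ is compact, $\chi(X)\leq\nu$, and $X$ has a set of $2^\nu$ many $G_\delta$ points which is closed in $X_\delta$. Hence $wL(X_\delta)=2^\nu$.
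\end{theorem}

\begin{proof}
The order $L$ is complete and has no strictly monotone sequence of length $\nu^+$, so $X$ is compact and $\chi(X)\leq\nu$. Also $|X|=2^\nu$. Since $\nu\leq\cc$, there are $a_n\in{}^\nu2$, for $n<\omega$, which separate the points of $\nu$, with $a_0$ identically $0$. For $s\in{}^\nu2$ let
$$d_s=\langle(s+a_n,1):n<\omega\rangle,$$
where addition is coordinatewise modulo $2$. Points of the form $(r,1)$ are isolated in $L$, so $D=\{d_s:s\in{}^\nu2\}$ is a set of $2^\nu$ many $G_\delta$ points. Given $y\in\overline D\setminus D$, we must find a $G_\delta$ set containing $y$ and missing $D$.

The \emph{trace} of $C\subseteq X$ is $\{s:d_s\in C\}$. The traces of clopen sets form an algebra. It contains every $[t]$, and every set $\{s:s+a_n<r+a_n\}$ with $r\in{}^\nu2$, because $(r,1)$ has an immediate predecessor and an immediate successor in $L$. The traces of the clopen neighbourhoods of $y$ form a non-principal ultrafilter $x$ on this algebra. It suffices to find countably many members of $x$ with empty intersection.

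Take $p$ and $\gamma$ from Lemma \ref{path} and fix $r\in[p]$. Let $B_n=\{s:s+a_n<r+a_n\}$, and let $C_n$ be whichever of $B_n$ and its complement belongs to $x$. If $s\notin[p]$ and $\xi=\Delta(p,s)$, then $\xi=\Delta(r+a_n,s+a_n)$, so
$$s\in B_n\iff r(\xi)+a_n(\xi)=1.$$
Let $C=\bigcap_nC_n\setminus[p]$, let $s,s'\in C$, and put $\xi=\Delta(p,s)$ and $\xi'=\Delta(p,s')$. Then $r(\xi)+a_n(\xi)=r(\xi')+a_n(\xi')$ for all $n$. The case $n=0$ gives $r(\xi)=r(\xi')$, and the other cases then give $\xi=\xi'$. Thus $\Delta(p,\cdot)$ is constant on $C$, and so $C\cap[p\res\eta]=\emptyset$ for some $\eta<\gamma$. The sets $C_n$, the set $[p\res\eta]$ and the complement of $[p]$ are the required members of $x$.
\end{proof}

\begin{corollary}
For an infinite cardinal $\kappa$ the following are equivalent.
\begin{enumerate}
\item $2^\kappa=\cc$.
\item $wL(X_\delta)\leq\cc$ for every compact $X$ with $t(X)\leq\kappa$.
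\item $wL(X_\delta)\leq\cc$ for every compact $X$ with $\chi(X)\leq\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement implies the second by \eqref{pyt}, and the second implies the third. If $2^\kappa>\cc$, apply Theorem \ref{lots} with $\nu=\min\{\kappa,\cc\}$.
\end{proof}

For larger cardinals we use Stone spaces. Let $\kappa$ be infinite. We call an algebra of subsets of a set $S$ \emph{$\kappa$-admissible} if it contains the singletons and every non-principal ultrafilter on it
\begin{enumerate}
\item[(a)] is generated by at most $\kappa$ sets, and
\item[(b)] has a countable subfamily with empty intersection.
\end{enumerate}
The Stone space $X$ of such an algebra has character at most $\kappa$, its set of isolated points is a copy of $S$, and by (b) this set is closed in $X_\delta$. We say that $S$ is \emph{$\kappa$-good} if it carries a $\kappa$-admissible algebra. This depends only on $|S|$. The finite--cofinite algebra shows that $\omega$ is $\kappa$-good, and by taking traces we see that subsets of $\kappa$-good sets are $\kappa$-good.

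The next two lemmas are analogues of closure properties of the class of cardinals $\lambda$ such that $\omega^\lambda$ has a closed discrete subset of size $\lambda$. That class goes back to Mycielski \cite{M}; see also \cite{J69} and \cite{G}. The additional point here is that the character does not grow.

\begin{lemma}\label{sum}
If $I$ is $\kappa$-good and $\{S_i:i\in I\}$ is a disjoint family of $\kappa$-good sets, then $S=\bigcup_iS_i$ is $\kappa$-good.
\end{lemma}

\begin{proof}
Fix $\kappa$-admissible algebras $\mathcal A$ on $I$ and $\mathcal B_i$ on $S_i$, and let $\pi:S\to I$ be the projection. Let $x$ be a non-principal ultrafilter on the algebra generated by the $\mathcal B_i$ and the sets $\pi^{-1}(A)$, $A\in\mathcal A$. If some $S_i$ is in $x$, then $x$ is generated by $x\cap\mathcal B_i$. Otherwise $u=\{A\in\mathcal A:\pi^{-1}(A)\in x\}$ is non-principal, and the preimages of its members generate $x$. In both cases $x$ inherits (a) and (b).
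\end{proof}

\begin{lemma}\label{exp}
If $\omega\leq\nu\leq\kappa$ and $\nu$ is $\kappa$-good, then $2^\nu$ is $\kappa$-good.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be $\kappa$-admissible on $\nu$. For $t\in{}^{\leq\nu}2$ and $A\in\mathcal A$ put
$$A^t=\{s\in{}^\nu2\setminus[t]:\Delta(t,s)\in A\}.$$
Let $\mathcal B$ be the algebra generated by all the sets $[t]$ and $A^t$. It contains the singletons. Let $x$ be a non-principal ultrafilter on $\mathcal B$, and take $p$ and $\gamma$ from Lemma \ref{path}.

Since $[p]\notin x$, the family $u=\{A\in\mathcal A:A^p\in x\}$ is an ultrafilter on $\mathcal A$. It is non-principal, because $\{\xi\}^p$ is empty if $\xi\geq\gamma$ and misses $[p\res(\xi+1)]$ if $\xi<\gamma$. So there are $A_n\in u$ with empty intersection, and the sets $A_n^p$ witness (b) for $x$.

The sets $[p\res\xi]$, for $\xi<\gamma$, and $A^p$, for $A\in u$, generate a filter $F\subseteq x$ which has a base of size at most $\kappa$. Note that $F$ contains the complement of $[p]$. To see that $F=x$ we check that it decides $[t]$ and $A^t$ for all $t$ and $A$.
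\begin{itemize}
\item If $t$ is a proper initial segment of $p$, then $[t]\in F$ and $A^t\cap[t]=\emptyset$.
\item If $t\supseteq p$, then $[t]\subseteq[p]$ and $A^t\setminus[p]=A^p$.
\item Otherwise let $\xi=\Delta(t,p)$. The set $[p\res(\xi+1)]\in F$ misses $[t]$, and $\Delta(t,\cdot)$ is constant on it. So it is contained in $A^t$ or disjoint from it.\qedhere
\end{itemize}
\end{proof}

These lemmas reach every cardinal below the first inaccessible. At an inaccessible $\mu$ we repeatedly split the points at which (b) may fail, in the manner of Fedorchuk's resolutions. A point that survives $\mu^+$ splittings yields a long run of a filter game of the kind studied by Holy and Schlicht \cite{HS}.

\begin{lemma}\label{game}
Let $\mu$ be an inaccessible cardinal with no measurable cardinal below it, and suppose that $\mu$ is not $\mu$-good. Let $\Phi$ assign to each $\alpha<\mu^+$ and each filter $u$ on $\mu$ a family $\Phi(\alpha,u)$ of at most $\mu$ subsets of $\mu$. Then there are $\gamma<\mu^+$ and an increasing sequence $\langle u_\alpha:\gamma\leq\alpha<\mu^+\rangle$ of $\mu$-complete filters on $\mu$, containing the cofinite sets, such that $u_{\alpha+1}$ decides every member of $\Phi(\alpha,u_\alpha)$.
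\end{lemma}

\begin{proof}
Call an algebra of subsets of $\mu$ \emph{small} if it has size $\mu$, contains the singletons and is closed under unions of fewer than $\mu$ sets. As $\mu^{<\mu}=\mu$, every family of at most $\mu$ subsets of $\mu$ is contained in a least small algebra. Call an ultrafilter on a small algebra \emph{complete} if it is non-principal and closed under intersections of fewer than $\mu$ sets.

\medskip\noindent{\bf Claim 1.} A non-principal ultrafilter $y$ on a small algebra which is not complete has a countable subfamily with empty intersection.

\begin{proof}[Proof of Claim 1]
For some $\nu<\mu$ there is a partition $\{P_i:i<\nu\}$ of $\mu$ into members of the algebra that are not in $y$. Then $\{I\subseteq\nu:\bigcup_{i\in I}P_i\in y\}$ is a non-principal ultrafilter on $\nu$, and Ulam's theorem applies.
\claimend
\end{proof}

For each complete ultrafilter $x$ on a small algebra $\mathcal C$, fix an enumeration $x=\{D_\xi:\xi<\mu\}$ and define $g_x:\mu\to\mu$ by $g_x(s)=\min\{\xi:s\notin D_\xi\}$. The fibres of $g_x$ belong to $\mathcal C\setminus x$, and $g_x$ is bounded on the complement of each member of $x$. Put
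$$\mathcal C[x]=\{E\subseteq\mu:E\setminus D\in\mathcal C\text{ for all }D\in x\}.$$
This is an algebra which contains $\mathcal C$ and is closed under unions of fewer than $\mu$ sets.

By recursion on $\alpha<\mu^+$ we define \emph{positions} $\sigma=\langle x_\beta:\beta<\alpha\rangle$ and small algebras $\mathcal C_\sigma$. If $\alpha$ is zero or a limit, $\sigma$ is a position when all its proper initial segments are, and $\mathcal C_\sigma$ is the least small algebra containing their algebras. If $\alpha=\beta+1$, then $\sigma$ is a position when $\sigma\res\beta$ is one and $x_\beta$ is a complete ultrafilter on $\mathcal C_{\sigma\res\beta}$ containing all the earlier $x_\gamma$. In that case write $g_\gamma=g_{x_\gamma}$, and for $\gamma\leq\beta$ and $A\subseteq\mu$ put
\begin{align*}
u_{\gamma,\beta}&=\{B\subseteq\mu:g_\gamma^{-1}(B)\text{ includes a member of }x_\beta\},\\
E_{\gamma,\beta}(A)&=\{s<\mu:g_\gamma(s)\leq g_\beta(s)\text{ and }g_\gamma(s)\in A\}.
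\end{align*}
Note that $u_{\gamma,\beta}$ is a $\mu$-complete filter containing the cofinite sets. Let $\mathcal C_\sigma$ be the least small algebra containing $\mathcal C_{\sigma\res\beta}$ and the sets $E_{\gamma,\beta}(A)$, for $\gamma\leq\beta$ and $A\in\Phi(\beta,u_{\gamma,\beta})\cup\{\mu\}$.

\medskip\noindent{\bf Claim 2.} If a position $\tau$ extends $\rho^\frown x$, then $\mathcal C_\tau\subseteq\mathcal C_\rho[x]$.

\begin{proof}[Proof of Claim 2]
First let $\tau=\rho^\frown x$, where $\rho$ has length $\beta$, and let $D\in x$. There is $\xi<\mu$ with $g_\beta\leq\xi$ outside $D$. Hence $E_{\gamma,\beta}(A)\setminus D$ is the union of the sets
$$\big(g_\gamma^{-1}(\zeta)\cap g_\beta^{-1}(\eta)\big)\setminus D,\qquad\zeta\leq\eta\leq\xi,\ \zeta\in A,$$
and so belongs to $\mathcal C_\rho$. This proves the claim in this case.

We continue by induction on the length of $\tau$. Limit steps are clear. Let $\tau=\sigma^\frown y$, where $\sigma$ extends $\rho^\frown x$, and let $E\in\mathcal C_\tau$ and $D\in x\subseteq y$. By the first case $E\setminus D\in\mathcal C_\sigma$, and by induction $\mathcal C_\sigma\subseteq\mathcal C_\rho[x]$. So $E\setminus D=(E\setminus D)\setminus D\in\mathcal C_\rho$.
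\claimend
\end{proof}

\noindent{\bf Claim 3.} There is a sequence $\langle x_\beta:\beta<\mu^+\rangle$ all of whose proper initial segments are positions.

\begin{proof}[Proof of Claim 3]
Suppose not. We show that the algebra $\mathcal B$ generated by all the $\mathcal C_\sigma$ is $\mu$-admissible, contrary to our hypothesis. Let $z$ be a non-principal ultrafilter on $\mathcal B$. Define $x_\beta=z\cap\mathcal C_{\langle x_\gamma:\gamma<\beta\rangle}$ for as long as this ultrafilter is complete. The recursion stops at a position $\sigma$ such that $y=z\cap\mathcal C_\sigma$ is not complete. Claim 1 gives (b).

For (a), as $|y|\leq\mu$, it suffices to show that the filter generated by $y$ decides each $E\in\mathcal C_\tau$, for every position $\tau$. This is clear if $\tau\subseteq\sigma$. Otherwise $\tau$ extends some $\rho^\frown x$ with $\rho\subseteq\sigma$ and $x\neq z\cap\mathcal C_\rho$. Pick $D\in x\setminus z$. By Claim 2 the sets $E\setminus D$ and $(\mu\setminus E)\setminus D$ belong to $\mathcal C_\rho\subseteq\mathcal C_\sigma$. Their union is $\mu\setminus D\in y$, so one of them is in $y$.
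\claimend
\end{proof}

Fix a sequence as in Claim 3. There is $\gamma<\mu^+$ such that $E_{\gamma,\beta}(\mu)\in x_{\beta+1}$ for all $\beta\geq\gamma$. Otherwise we would find $\gamma_0<\gamma_1<\cdots$ such that each set $\{s:g_{\gamma_{n+1}}(s)<g_{\gamma_n}(s)\}$ belongs to some $x_\beta$. One $x_\beta$ would contain them all, and a point in their intersection would give an infinite descending sequence of ordinals.

Put $u_\alpha=u_{\gamma,\alpha}$ for $\alpha\geq\gamma$. If $A\in\Phi(\alpha,u_\alpha)$, then $x_{\alpha+1}$ contains either $E_{\gamma,\alpha}(A)$ or $E_{\gamma,\alpha}(\mu)\setminus E_{\gamma,\alpha}(A)$. Accordingly $u_{\alpha+1}$ contains $A$ or $\mu\setminus A$.
\end{proof}

\begin{lemma}\label{inacc}
Let $\mu$ be inaccessible and suppose that no cardinal $\leq\mu$ is measurable. If $2^\mu=\mu^+$, or if $\mu$ is not Ramsey, then $\mu$ is $\mu$-good.
\end{lemma}

\begin{proof}
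Suppose that $\mu$ is not $\mu$-good. If $2^\mu=\mu^+$, let $\langle A_\alpha:\alpha<\mu^+\rangle$ list every subset of $\mu$ cofinally often, and apply Lemma \ref{game} with $\Phi(\alpha,u)=\{A_\alpha\}$. The union of the $u_\alpha$ is a non-principal $\mu$-complete ultrafilter on $\mu$, a contradiction.

It remains to show that $\mu$ is Ramsey. Let $f:[\mu]^{<\omega}\to2$. For a filter $u$ on $\mu$ define $f^u_k:[\mu]^{<\omega}\to2$ by $f^u_0=f$ and
$$f^u_{k+1}(a)=0\iff H^u_k(a):=\{\xi<\mu:f^u_k(a\cup\{\xi\})=0\}\in u.$$
Apply Lemma \ref{game} with $\Phi(\alpha,u)=\{H^u_k(a):k<\omega,\ a\in[\mu]^{<\omega}\}$.

By induction on $k$, the function $f_k^{u_\alpha}$ is the same for all $\alpha\geq\gamma+k$; call it $f_k$. Indeed, if this holds for $k$, then the sets $H_k^{u_\alpha}(a)$ do not depend on $\alpha\geq\gamma+k$ and are decided by $u_{\gamma+k+1}$, so it holds for $k+1$. It follows that for all $k$ and $a$,
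$$\{\xi<\mu:f_k(a\cup\{\xi\})=f_{k+1}(a)\}\in u_{\gamma+\omega}.$$
Using $\mu$-completeness, choose an increasing sequence $\langle\xi_i:i<\mu\rangle$ such that $\xi_i$ lies in this set whenever $k<\omega$ and $a$ is a finite subset of $\{\xi_j:j<i\}$. If $a$ is an $n$-element subset of $\{\xi_i:i<\mu\}$, removing its elements from the top gives $f(a)=f_n(\emptyset)$. So $f$ has a homogeneous set of size $\mu$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\kappa$ be an infinite cardinal. Suppose that no cardinal $\mu\leq\kappa$ is measurable, and that $2^\mu\leq\max\{\kappa,\mu^+\}$ for every Ramsey cardinal $\mu\leq\kappa$. Then there is a zero-dimensional compact space $X$ with $\chi(X)\leq\kappa$ whose isolated points form a closed subset of $X_\delta$ of size $2^\kappa$. In particular,
$$wL(X_\delta)=L(X_\delta)=|X|=2^\kappa.$$
\end{theorem}

\begin{proof}
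We claim that $\kappa$ is $\kappa$-good. If not, let $\mu\leq\kappa$ be the least cardinal which is not $\kappa$-good. Then $\mu$ is uncountable, regular by Lemma \ref{sum} and a strong limit by Lemma \ref{exp}. If $2^\mu\leq\kappa$, then $\mathcal P(\mu)$ is $\kappa$-admissible by Ulam's theorem. Otherwise either $\mu$ is not Ramsey or $2^\mu=\mu^+$, and Lemma \ref{inacc} shows that $\mu$ is $\mu$-good, hence $\kappa$-good. Both cases contradict the choice of $\mu$.

By Lemma \ref{exp} there is a $\kappa$-admissible algebra on $2^\kappa$. Let $X$ be its Stone space. Then $wL(X_\delta)\geq2^\kappa$, while $|X|\leq2^\kappa$ by Arhangel'skii's theorem.
\end{proof}

The hypotheses hold for all $\kappa$ below the first Ramsey cardinal, and for all $\kappa$ if there are no Ramsey cardinals.

\begin{corollary}
Assume GCH and let $\kappa$ be infinite. There is a compact space $X$ with $\chi(X)\leq\kappa$ such that $X_\delta$ has a closed discrete subset of size $2^\kappa$ if and only if no cardinal $\mu\leq\kappa$ is measurable.
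\end{corollary}

\begin{proof}
One direction is Theorem \ref{main}. The other is Usuba's result \cite{U} that, for compact $X$, the space $X_\delta$ has no closed discrete subset of measurable cardinality.
\end{proof}

\section{Counterexamples of small cellularity}

In this section we assume GCH. Isolated points would make the cellularity large, so we replace them by $G_\delta$ sets whose neighbourhoods often meet. To arrange this we use Luzin sets and scales, two familiar sources of strong colourings.

Let $\kappa$ have uncountable cofinality $\nu$. If $\kappa$ is regular, put $\kappa_\xi=2$ for $\xi<\nu$. If $\kappa$ is singular, choose infinite regular cardinals $\kappa_\xi$, $\xi<\nu$, increasing and cofinal in $\kappa$, with $\prod_{\eta<\xi}\kappa_\eta<\kappa_\xi$. Let $\Omega=\prod_{\xi<\nu}\kappa_\xi$ and let $T$ be the tree of proper initial segments of members of $\Omega$. Then $|T|=\kappa$. Fix $h:\nu\to\omega$ taking each value cofinally often.

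\begin{lemma}\label{luzin}
There is $S\subseteq\Omega$ of size $\kappa^+$ with the following property. Let $n<\omega$ and $1\leq k<\omega$, and let $\mathcal S$ be a family of $\kappa^+$ injective $k$-tuples from $S$ with pairwise disjoint ranges. Then there are $\bar s,\bar s'\in\mathcal S$ and $\xi<\nu$ such that $h(\xi)>n$ and $\Delta(s_i,s'_i)=\xi$ for all $i<k$.
\end{lemma}

\begin{proof}
Suppose first that $\kappa$ is regular. Choose an increasing chain $\langle M_\beta:\beta<\kappa^+\rangle$ of elementary submodels of a large $H(\theta)$ and points $s_\beta\in\Omega\cap M_{\beta+1}$ as follows. Each $M_\beta$ has size $\kappa$ and includes $T\cup\{T\}$, every subset of every $T^k$ belongs to some $M_\beta$, and $s_\beta$ is $T$-generic over $M_\beta$. This is possible because $2^\kappa=\kappa^+$ and $T$ is $\kappa$-closed. Let $S=\{s_\beta:\beta<\kappa^+\}$.

Given $\mathcal S$, let $R\subseteq T^k$ consist of the coordinatewise initial segments of members of $\mathcal S$, and take $\alpha$ with $R\in M_\alpha$. Some $\bar s\in\mathcal S$ has all its entries of index at least $\alpha$. By the product lemma, $\bar s$ is $T^k$-generic over $M_\alpha$. The tuples which lie outside $R$, or have all their extensions in $R$, form a dense set in $M_\alpha$. Hence for some $\xi_0$ all extensions of $\bar s\res\xi_0$ lie in $R$. Pick $\xi\geq\xi_0$ with $h(\xi)>n$, and then $\bar s'\in\mathcal S$ with $s'_i\supseteq(s_i\res\xi)^\frown(1-s_i(\xi))$ for all $i<k$.

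Now suppose that $\kappa$ is singular. Any $\kappa$ members of $\Omega$ are eventually strictly dominated by a single one, and $|\Omega|=\kappa^+$. So there is $S\subseteq\Omega$ of size $\kappa^+$ such that each member of $\Omega$ is eventually strictly dominated by all but $\kappa$ members of $S$. Given $\mathcal S$ and $\xi<\nu$, choose $\mathcal S_\xi\subseteq\mathcal S$ containing one tuple for each restriction $\bar s\res\xi$, $\bar s\in\mathcal S$. Then $|\mathcal S_\xi|<\kappa_\xi$, so
$$b(\xi)=\sup\{s'_i(\xi):\bar s'\in\mathcal S_\xi,\ i<k\}$$
defines a member of $\Omega$. There are $\bar s\in\mathcal S$ and $\xi$ such that $h(\xi)>n$ and $s_i(\xi)>b(\xi)$ for all $i<k$. Take $\bar s'\in\mathcal S_\xi$ with $\bar s'\res\xi=\bar s\res\xi$.
\end{proof}

\begin{theorem}\label{cell}
Assume GCH. Let $\kappa$ be an infinite cardinal such that no cardinal $\mu\leq\kappa$ is measurable. Then there is a compact space $X$ with $c(X)\leq\kappa$ and $wL(X_\delta)=2^\kappa$.
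\end{theorem}

\begin{proof}
By \eqref{juh} we only need $wL(X_\delta)\geq\kappa^+$. If $\cf\kappa=\omega$, let $X=(\beta\kappa)^\omega$ with $\kappa$ discrete. This space has density $\kappa$, and ${}^\omega\kappa$ is a set of $\kappa^+$ many $G_\delta$ points which is closed in $X_\delta$ by Ulam's theorem.

So let $\cf\kappa>\omega$, and take $S$ from Lemma \ref{luzin}. Let $Y$ be the \v Cech--Stone compactification of the discrete space $T\cup\{*\}$. For $s\in S$ define $f_s\in Y^\Omega$ by $f_s(s)=*$ and $f_s(r)=s\res(\Delta(r,s)+1)$ for $r\neq s$. Let $f_{s,n}$ be the restriction of $f_s$ to $\{s\}\cup\{r\neq s:h(\Delta(r,s))\leq n\}$. Define
$$X=\{(y,e)\in Y^\Omega\times2^{S\times\omega}:f_{s,n}\subseteq y\text{ whenever }e(s,n)=1\}.$$
This is a closed subspace of a compact space.

\medskip\noindent{\bf Claim 1.} $wL(X_\delta)\geq\kappa^+$.

\begin{proof}[Proof of Claim 1]
We check that every $y\in Y^\Omega$ lies in a $G_\delta$ set $G_y$ containing at most one $f_s$. If some $y(r)$ is a non-principal ultrafilter, use Ulam's theorem in the coordinate $r$. If some $y(r)$ is $*$, fix that coordinate. Otherwise all the $y(r)$ are in $T$. If two of them are incomparable, fix those two coordinates; this excludes every $f_s$, whose values in $T$ are initial segments of $s$. In the remaining case all the values of $y$ are initial segments of a single $r\in\Omega$. Then $y(r)\subseteq r$, which is never true of $f_s(r)$, and we fix the coordinate $r$.

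For $s\in S$, the set $Z_s=\{(y,e)\in X:e(s,n)=1\text{ for all }n\}$ is a non-empty $G_\delta$ on which $y=f_s$. The sets $X\cap(G_y\times2^{S\times\omega})$ form a $G_\delta$ cover, each member of which meets at most one $Z_s$. So the union of any $\kappa$ of them misses some $Z_s$.
\claimend
\end{proof}

\noindent{\bf Claim 2.} For $s\neq s'$, the functions $f_{s,n}$ and $f_{s',m}$ are compatible if and only if $h(\Delta(s,s'))>\max\{n,m\}$.

\begin{proof}[Proof of Claim 2]
Let $\xi=\Delta(s,s')$. If $h(\xi)\leq\max\{n,m\}$, the functions disagree at $s$ or at $s'$. Otherwise a point $r$ in both domains differs from $s$ and $s'$, and neither $\Delta(r,s)$ nor $\Delta(r,s')$ equals $\xi$. Hence $\Delta(r,s)=\Delta(r,s')<\xi$, and the functions agree at $r$.
\claimend
\end{proof}

It remains to bound the cellularity. A \emph{condition} is a pair $(\varphi,\varepsilon)$ of finite partial functions, $\varphi$ from $\Omega$ to $T\cup\{*\}$ and $\varepsilon$ from $(S\cap\dom\varphi)\times\omega$ to $2$, such that $\varphi$ and the functions $f_{s,n}$ with $\varepsilon(s,n)=1$ are pairwise compatible. It determines the non-empty open set $\{(y,e)\in X:\varphi\subseteq y,\ \varepsilon\subseteq e\}$. These sets form a $\pi$-base. To see this, take a point of a basic open set, change $e$ to $0$ outside the finitely many relevant coordinates, and then move the relevant non-isolated coordinates of $y$ to nearby isolated points.

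Consider $\kappa^+$ conditions. We may assume that the sets $\dom\varphi$ form a $\Delta$-system and are enumerated as $r_0,\dots,r_{k-1}$, with each element of the root always in the same place. We may also assume that the following data are the same for all the conditions: an $\eta<\nu$ for which the $r_i\res\eta$ are distinct, the nodes $r_i\res\eta$, the values $\varphi(r_i)$, the set $\{i:r_i\in S\}$, and $\varepsilon$ as a function of the pairs $(i,m)$. Let $n$ bound the integers $m$ that occur. Let $J$ be the set of $i$ with $r_i\in S$ outside the root. By Lemma \ref{luzin}, or trivially if $J=\emptyset$, two of the conditions, $(\varphi,\varepsilon)$ and $(\varphi',\varepsilon')$, satisfy $h(\Delta(r_i,r'_i))>n$ for all $i\in J$.

We check that $(\varphi\cup\varphi',\varepsilon\cup\varepsilon')$ is a condition. Both entries are functions. Let $\varepsilon(r_i,m)=1$. By symmetry it suffices to compare $f_{r_i,m}$ with $\varphi'$ at $r'_j$, and with $f_{r'_j,l}$ when $\varepsilon'(r'_j,l)=1$. If $j\neq i$, then $\Delta(r_i,r'_j)=\Delta(r_i,r_j)$. So $f_{r_i,m}$ treats $r'_j$ as it treats $r_j$, and both comparisons reduce to those within $(\varphi,\varepsilon)$, the second by Claim 2. If $j=i$ and $r_i$ is in the root, there is nothing to prove. If $j=i\in J$, then $r'_i\notin\dom f_{r_i,m}$, and Claim 2 applies again. Thus the two open sets meet, and $c(X)\leq\kappa$.
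\end{proof}

We have not been able to remove the additional axiom, even in the first interesting case.

\begin{question}
Is there in ZFC a compact space $X$ with $c(X)\leq\cc$ and $wL(X_\delta)>\cc$?
\end{question}

\section{Bounds for the $G_\delta$ topology}

Magidor \cite{Ma} showed that the first measurable cardinal $\kappa$ can be strongly compact. In that case $wL(X_\delta)\leq\kappa$ for all compact $X$, by \cite{U}. So Theorem \ref{main} cannot be extended in ZFC to the first measurable. We now show that its other hypothesis cannot be dropped either, and then that Theorem \ref{lots} is optimal.

Let $\mathcal U$ be a $G_\delta$ cover of a compact space $X$. For $G\in\mathcal U$ write $X\setminus G=\bigcup_nF(G,n)$ with each $F(G,n)$ closed. A \emph{selector} for $\mathcal V\subseteq\mathcal U$ is a function $f:\mathcal V\to\omega$ such that the sets $F(G,f(G))$ have the finite intersection property. By compactness, $\mathcal V$ has a selector if and only if it does not cover $X$. A forcing extension may nevertheless contain a selector for $\mathcal U$, with respect to the same sets $F(G,n)$.

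\begin{lemma}\label{net}
If a poset $\mathbb P$ forces that $\mathcal U$ has a selector, then there are non-empty closed sets $K(q)\subseteq X$, for $q\in\mathbb P$, such that:
\begin{enumerate}
\item[(K1)] $K(q')\subseteq K(q)$ whenever $q'\leq q$;
\item[(K2)] if $N$ is a closed neighbourhood of a point of $K(q)$, then $K(q')\subseteq N$ for some $q'\leq q$;
\item[(K3)] for all $q$ and $G\in\mathcal U$ there is $q'\leq q$ with $K(q')\cap G=\emptyset$;
\item[(K4)] any two conditions have extensions $q$ and $q'$, respectively, with $K(q)\cap K(q')=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\dot f$ name a selector. Let $\dot{\mathcal F}$ name a family of ground model closed sets which contains all the $F(G,\dot f(G))$ and is maximal with the finite intersection property. Put $K(q)=\bigcap\{F:q\Vdash F\in\dot{\mathcal F}\}$. This set is non-empty by compactness, and (K1) is clear. For (K2), note that $q$ does not force $X\setminus\operatorname{int}N\in\dot{\mathcal F}$. So some $q'\leq q$ forces the opposite, and by maximality $q'\Vdash N\in\dot{\mathcal F}$. For (K3), let $q'$ decide $\dot f(G)$. Since $\mathcal U$ is a cover, (K1) and (K3) show that no $K(q)$ is a singleton. Hence (K4) follows from (K2), applied to disjoint closed neighbourhoods of two distinct points.
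\end{proof}

We shall use the Magidor iteration $\mathbb R$ of Prikry forcings at the measurable cardinals below $\kappa$, where $\kappa$ is an inaccessible limit of measurables. Its definition depends only on $V_{\kappa+1}$. We need the following facts (see \cite{Ma} and \cite[Section 6]{Gi}).
\begin{enumerate}
\item[(M1)] $\mathbb R$ preserves cardinals, is $\kappa^+$-cc and has size at most $2^\kappa$.
\item[(M2)] No cardinal below $\kappa$ is measurable in the extension. If $\alpha<\kappa$ is inaccessible there, its subsets are added by an $\alpha^+$-cc initial segment of size at most $2^\alpha$, so $2^\alpha$ is unchanged.
\item[(M3)] If $\kappa$ is strongly compact, it remains so in the extension.
\end{enumerate}

\begin{theorem}\label{model}
If a supercompact cardinal is consistent, then so is the existence of an inaccessible cardinal $\kappa$ such that no cardinal $\mu\leq\kappa$ is measurable, $2^\kappa=\kappa^{++}$, and $L(X_\delta)\leq\kappa$ for every compact space $X$ with $\chi(X)\leq\kappa$.
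\end{theorem}

\begin{proof}
Start with a supercompact $\kappa$. We may assume that GCH holds \cite{Me} and that there is no inaccessible above $\kappa$. Consider the Easton support iteration of length $\kappa+1$ which at each inaccessible $\alpha$ uses the $\alpha$-directed closed poset
$$\mathbb Q_\alpha=\Add(\alpha^+,\alpha^{+++})*\Add(\alpha,\alpha^{++})*\Col(\alpha^+,\alpha^{++}).$$
It preserves the supercompactness of $\kappa$, by Silver's master condition argument (see \cite{Me} or \cite{C}). Indeed, let $j$ be a $\theta$-supercompactness embedding with $\theta$ large. The image of the iteration is trivial on $(\kappa,\theta]$, and the pointwise image of the generic for $\mathbb Q_\kappa$ has a lower bound in $j(\mathbb Q_\kappa)$. So $j$ lifts in a further $\theta^+$-closed extension. By closure, the normal measure derived from it on $\mathcal P_\kappa(\lambda)$, where $2^{\lambda^{<\kappa}}\leq\theta$, does not depend on that further forcing for its existence.

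Let $V_1$ be the model obtained by stopping just before the last collapse, and let $\mathbb P=\Col(\kappa^+,\kappa^{++})^{V_1}$. In $V_1$ we have $2^\alpha=\alpha^+$ for inaccessible $\alpha<\kappa$, $2^\kappa=\kappa^{++}$ and $2^{\kappa^+}=\kappa^{+++}$. The poset $\mathbb P$ is $\kappa^+$-closed and forces that $\kappa$ is supercompact.

Let $\mathbb R$ be the Magidor iteration below $\kappa$ in $V_1$, and let $W$ be an extension of $V_1$ by $\mathbb R$. By (M1) and (M2), in $W$ we have $2^\kappa=\kappa^{++}$, while $2^\alpha=\alpha^+$ for all inaccessible $\alpha<\kappa$. Hence $\kappa$ is not measurable in $W$, and neither is any smaller cardinal. Since $\mathbb P$ adds no $\kappa$-sequences to $V_1$, the poset $\mathbb R$ is also the Magidor iteration of $V_1^{\mathbb P}$. By (M3) and the product lemma, $\mathbb P$ forces over $W$ that $\kappa$ is strongly compact. In particular $\kappa$ is inaccessible in $W$. By Easton's lemma, $\mathbb P$ adds no $\kappa$-sequences to $W$.

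In $W$, let $X$ be compact with $\chi(X)\leq\kappa$, and suppose that $\mathcal U$ is a $G_\delta$ cover with no subcover of size less than $\kappa$. In $W^{\mathbb P}$, each $\mathcal V\subseteq\mathcal U$ of size less than $\kappa$ belongs to $W$, and so has a selector $f_{\mathcal V}$. As in \cite{U}, take a fine $\kappa$-complete ultrafilter on $\mathcal P_\kappa(\mathcal U)$ and let $f(G)$ be the value of $f_{\mathcal V}(G)$ for almost all $\mathcal V$. Then $f$ is a selector for $\mathcal U$. So Lemma \ref{net} gives sets $K(q)$ in $W$. Fix an $\mathbb R$-name $\dot K$ for this assignment, and a condition $r^*$ in the generic filter which forces (K1) and (K4).

\medskip\noindent{\bf Claim.} In $V_1$, every $q\in\mathbb P$ has extensions $q^0,q^1$ such that $r^*$ forces $\dot K(q^0)\cap\dot K(q^1)=\emptyset$.

\begin{proof}[Proof of Claim]
Build decreasing sequences $\langle q^0_i\rangle$ and $\langle q^1_i\rangle$ below $q$, and an antichain $\langle r_i\rangle$ below $r^*$, with $r_i\Vdash\dot K(q^0_i)\cap\dot K(q^1_i)=\emptyset$. By (K4) and the closure of $\mathbb P$ we can continue for as long as the antichain is not maximal below $r^*$. Since $\mathbb R$ is $\kappa^+$-cc, this stops before $\kappa^+$. Let $q^0$ and $q^1$ be lower bounds of the two sequences.
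\claimend
\end{proof}

We finish with a \v Cech--Posp\'i\v sil argument. In $V_1$, use the claim to build conditions $q_t$, for $t\in{}^{<\kappa^+}2$, which decrease along branches and satisfy $r^*\Vdash\dot K(q_{t^\frown0})\cap\dot K(q_{t^\frown1})=\emptyset$. In $W$, the sets $\bigcap_{\alpha<\kappa^+}K(q_{b\res\alpha})$, for $b\in{}^{\kappa^+}2\cap V_1$, are non-empty and pairwise disjoint. So $|X|\geq\kappa^{+++}>2^\kappa$, contradicting Arhangel'skii's theorem.
\end{proof}

Our proof counts the points of $X$, so it does not apply to tightness.

\begin{question}
Does ZFC prove that, for every infinite $\kappa$ below the first measurable, there is a compact space $X$ with $t(X)\leq\kappa$ and $wL(X_\delta)=2^\kappa$?
\end{question}

Finally we return to ordered spaces. By Theorem \ref{lots} with $\nu=\cc$, both of the following bounds are attained.

\begin{theorem}
Let $X$ range over countable products of compact linearly ordered spaces.
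\begin{enumerate}
\item Every closed discrete subset of $X_\delta$ has size at most $2^\cc$.
\item If $\lambda$ is strongly compact, then $\Col(\cc^+,<\lambda)$ forces that $L(X_\delta)\leq2^\cc$ for all such $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $X=\prod_nL_n$, with projections $\pi_n$. We use the following observation twice. Let $\langle A_i:i<\omega_1\rangle$ be non-empty subsets of $X$. Suppose that for each $n$ the sets $\pi_n(A_i)$ move strictly to the right as $i$ increases, or move strictly to the left, or are all the same singleton. Let $x(n)$ be the supremum of their union in the first case and the infimum otherwise. Then each neighbourhood of $x$, and hence each $G_\delta$ set containing $x$, includes all but countably many $A_i$.

(1) Given $(2^\cc)^+$ distinct points $d_\alpha$, colour each pair $\alpha<\beta$ by the way $d_\alpha(n)$ compares with $d_\beta(n)$ for all $n$. There are $\cc$ colours, so the Erd\H os--Rado theorem gives a homogeneous set of type $\omega_1$. By the observation, the corresponding points accumulate in $X_\delta$.

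(2) Let $g$ be generic for the collapse. In $V[g]$ the continuum is unchanged, $2^\cc=\cc^+$ and $\lambda=\cc^{++}$. Suppose that $\mathcal U=\{G_\alpha:\alpha<\theta\}$, enumerated injectively, is a $G_\delta$ cover of $X$ with no subcover of size $\cc^+$. Take an elementary embedding $j:V\to M$ with critical point $\lambda$ and ${}^\lambda M\subseteq M$, and a set $I\in M$ with $j[\theta]\subseteq I\subseteq j(\theta)$ and $|I|^M<j(\lambda)$. The poset $\mathbb P=\Col(\cc^+,[\lambda,j(\lambda)))$ is $\cc^+$-closed in $V[g]$. If $H$ is generic for it, then $j$ lifts to $j:V[g]\to M[g][H]$. There the subfamily of $j(\mathcal U)$ indexed by $I$ has size at most $\cc^+$, so it has a selector $f$. By elementarity, $G\mapsto f(j(G))$ is a selector for $\mathcal U$. So Lemma \ref{net} applies to $\mathbb P$ in $V[g]$.

Using closure, find $q_0\in\mathbb P$ and $N\subseteq\omega$ such that $\pi_n(K(q_0))$ is a singleton for $n\notin N$, while $\pi_n(K(q))$ has at least two points for all $n\in N$ and $q\leq q_0$. Fix $n\in N$. By (K2), applied to the preimages of two disjoint closed intervals, any two conditions below $q_0$ have extensions $q,q'$ such that $\pi_n(K(q))$ lies entirely to one side of $\pi_n(K(q'))$. By closure this can be done for all $n\in N$ at once.

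We can therefore build a decreasing sequence $\langle q_i:i<\cc^+\rangle$ and conditions $q'_i\leq q_i$ such that, for each $n\in N$, the set $\pi_n(K(q'_i))$ lies entirely to one side of $\pi_n(K(q_{i+1}))$. There are only $\cc$ patterns of sides, so one pattern occurs on a set of indices of type $\omega_1$. Since $K(q'_l)\subseteq K(q_{i+1})$ for $i<l$, the observation applies to the corresponding sets $K(q'_i)$ and gives a point $x$. A member of $\mathcal U$ containing $x$ includes some $K(q'_i)$, which contradicts (K1) and (K3).
\end{proof}

\end{document}
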